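\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{{\rm Hess}}
\allowdisplaybreaks

\title{\bf Precise Limits and Sharp Rates in $L^p$-Wasserstein Distance for Conditional Empirical Measures of Dirichlet Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t^\nu$ be the mean occupation measure on $[0,t]$ of a symmetric diffusion on a compact $d$-dimensional manifold, started from $\nu$ and conditioned to avoid the boundary until time $t$, and let $\mu_0$ be its long time limit. F.-Y. Wang computed the limit of $t^2\W_2(\mu_t^\nu,\mu_0)^2$, which can be infinite for $d\ge6$, and Wang and Wu recently found the order of $\W_2(\mu_t^\nu,\mu_0)$ up to constants. We obtain the precise limits in these dimensions. For every $\nu$, the squared distance multiplied by $t^2/\log t$ (if $d=6$) or by $t^{(d+2)/(d-2)}$ (if $d\ge7$) converges to an explicit finite sum over the atoms of $\nu$. For $d=6$ we also give an asymptotic equivalent for every $\nu$. Moreover, we show that $\W_p(\mu_t^\nu,\mu_0)$ is comparable to the $L^p$-norm of a truncated maximal function of $\nu$, uniformly in $\nu$ and $p\in[1,\infty]$, and we extend the precise limits to $\W_p$ and to initial distributions carried by rectifiable sets.
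\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, with smooth non-empty boundary $\partial M$, interior $M^\circ$ and distance $\rho$. Fix $V\in C^2(M)$, normalized so that $\mu(\dd x):=\e^{V(x)}\dd x$ has mass one. We write $X_t$ for the diffusion with generator $L:=\Delta+\nabla V$, $\tau$ for its hitting time of $\partial M$, and $\mathscr P_0$ for the set of probability measures on $M$ which charge $M^\circ$. We study the conditional empirical measure
$$\mu_t^\nu:=\mathbb E^\nu\Big(\frac1t\int_0^t\delta_{X_s}\dd s\,\Big|\,t<\tau\Big),\qquad \nu\in\mathscr P_0,\ t>0.$$
Let $\lambda_0<\lambda_1\le\cdots$ be the Dirichlet eigenvalues of $-L$, with eigenfunctions $\phi_m$ orthonormal in $L^2(\mu)$ and $\phi_0>0$ in $M^\circ$. As $t\to\infty$, $\mu_t^\nu$ tends to $\mu_0:=\phi_0^2\mu$. We measure this convergence by
$$\W_p(\mu_1,\mu_2):=\inf_\pi\|\rho\|_{L^p(\pi)},\qquad p\in[1,\infty],$$
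where $\pi$ runs over the couplings of $\mu_1$ and $\mu_2$.

Writing $\nu(f):=\int f\dd\nu$, Wang \cite{W21} proved that
\begin{equation}\label{wang}
\lim_{t\to\infty}t^2\W_2(\mu_t^\nu,\mu_0)^2=I:=\sum_{m=1}^\infty\frac1{(\lambda_m-\lambda_0)^3}\Big\{\frac{\nu(\phi_m)}{\nu(\phi_0)}+\frac{\mu(\phi_m)}{\mu(\phi_0)}\Big\}^2\in(0,\infty].
\end{equation}
See \cite{LW} for subordinated processes, and \cite{W23} for the different problem in which the expectation is taken outside the distance. The series is finite for $d\le5$, but may diverge for $d\ge6$. (The finiteness claimed in \cite{W21} for $d=6$ was corrected in \cite{WW}.) Recently, Wang and Wu \cite{WW} showed that $t\W_2(\mu_t^\nu,\mu_0)$ is bounded above and below, for all $\nu$, by constant multiples of a functional of the ground state semigroup. For Ahlfors $k$-regular $\nu$ and $n=d-k$, they deduced that $\W_2(\mu_t^\nu,\mu_0)^2$ has order $t^{-2}\log t$ if $n=6$ and $t^{-(n+2)/(n-2)}$ if $n>6$. These estimates concern $p=2$ and do not provide a limit when $I=\infty$.

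In this paper we find such limits, and we treat all $p$. Let $\omega_n$ be the area of the unit sphere in $\R^n$. For $n\ge4$ and $\frac n{n-3}\le p<\infty$, put $\alpha:=\frac{n+p}{n-2}\in(1,p]$ and define
\begin{align*}
\xi_{n,p}(t)&:=t^{-p}\log t,&\kappa_{n,p}&:=\frac{\omega_n}{n-2}\{2(n-2)\omega_n\}^{-p}&&\text{if }p=\tfrac n{n-3},\\
\xi_{n,p}(t)&:=t^{-\alpha},&\kappa_{n,p}&:=\frac{\omega_n}n\Big\{\frac n{2(n-2)\omega_n}\Big\}^\alpha J_{n,p}&&\text{if }p>\tfrac n{n-3},
\end{align*}
where $J_{n,p}:=\int_0^\infty\{(u^n+u^2)^{1/n}-u\}^p(nu^{n-1}+2u)\dd u$. Our first result completes \eqref{wang}.

\begin{thm}\label{T1}
Let $\nu\in\mathscr P_0$.
\begin{enumerate}
\item[$(1)$] If $d=6$, then
$$\lim_{t\to\infty}\frac{t^2}{\log t}\W_2(\mu_t^\nu,\mu_0)^2=\frac1{256\pi^3\nu(\phi_0)^2}\sum_{x\in M^\circ}\nu(\{x\})^2\e^{-V(x)}<\infty.$$
Moreover, whenever $I=\infty$,
\begin{equation}\label{six}
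\lim_{t\to\infty}\frac{t^2\W_2(\mu_t^\nu,\mu_0)^2}{I(t)}=1,\qquad I(t):=\frac1{\nu(\phi_0)^2}\sum_{m=1}^\infty\frac{\nu(\phi_m1_{\{t\phi_0\ge\lambda_m^2\}})^2}{(\lambda_m-\lambda_0)^3}.
\end{equation}
\item[$(2)$] If $d\ge7$, then, with $\alpha=\frac{d+2}{d-2}$,
$$\lim_{t\to\infty}t^\alpha\W_2(\mu_t^\nu,\mu_0)^2=\frac{\kappa_{d,2}}{\nu(\phi_0)^\alpha}\sum_{x\in M^\circ}\nu(\{x\})^\alpha\phi_0(x)^{2-\alpha}\e^{(1-\alpha)V(x)}<\infty.$$
\end{enumerate}
\end{thm}

For general $p$ we need some more notation. Let $p'$ be the conjugate exponent of $p$, $\|\cdot\|_p:=\|\cdot\|_{L^p(\mu_0)}$, $\theta:=\phi_0^2\e^V$, $\hat\nu:=\phi_0\nu/\nu(\phi_0)$ and $\hat\mu:=\phi_0\mu/\mu(\phi_0)$. With $\gamma_m:=\lambda_m-\lambda_0$ and $\psi_m:=\phi_m/\phi_0$, set
$$p_s^0(x,y):=\sum_{m=0}^\infty\e^{-\gamma_ms}\psi_m(x)\psi_m(y),\qquad g:=\int_0^\infty\dd s\int_M\{p_s^0(x,\cdot)-1\}(\hat\nu+\hat\mu)(\dd x).$$
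For $f\in L^1(\mu_0)$ with mean zero, let
$$\|f\|_{-1,p}:=\sup\{\mu_0(f\varphi):\varphi\text{ Lipschitz},\ \|\nabla\varphi\|_{p'}\le1\},\qquad\text{and put}\quad I_p(\nu):=\|g\|_{-1,p}.$$
Finally, fix $D$ larger than the diameter of $M$, let $B(x,r)$ denote open balls, and for a finite measure $\zeta$ on $M^\circ$ define
$$a_\zeta(x,r):=\frac{r^2\zeta(B(x,r))}{\mu_0(B(x,r))},\qquad R_t^\zeta(x):=\sup_{0<r\le D}r\Big(1\wedge\frac{a_\zeta(x,r)}t\Big).$$

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] There are constants $C,t_0>0$ such that
$$C^{-1}\|R_t^{\hat\nu}\|_p\le\W_p(\mu_t^\nu,\mu_0)\le C\|R_t^{\hat\nu}\|_p,\qquad t\ge t_0,\ \nu\in\mathscr P_0,\ p\in[1,\infty].$$
\item[$(2)$] For all $\nu\in\mathscr P_0$ and $p\in[1,\infty]$, $\lim_{t\to\infty}t\W_p(\mu_t^\nu,\mu_0)=I_p(\nu)\in(0,\infty]$.
\item[$(3)$] Let $k\ge0$ be an integer with $n:=d-k\ge4$, let $\frac n{n-3}\le p<\infty$ and $\alpha=\frac{n+p}{n-2}$. Assume that $\nu\in\mathscr P_0$ satisfies
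\begin{equation}\label{growth}
\sup_{x\in M,\,r>0}r^{-k}\int_{B(x,r)\cap M^\circ}\phi_0^{\frac2\alpha-1}\dd\nu<\infty,
\end{equation}
and that $\Theta(x):=\lim_{r\to0}\hat\nu(B(x,r))/(|\mathbb B^k|r^k)$ exists $\hat\nu$-a.e., where $|\mathbb B^k|$ is the volume of the unit ball of $\R^k$ and $|\mathbb B^0|=1$. Then
$$\lim_{t\to\infty}\frac{\W_p(\mu_t^\nu,\mu_0)^p}{\xi_{n,p}(t)}=\kappa_{n,p}\int_{M^\circ}\Big(\frac\Theta\theta\Big)^{\alpha-1}\dd\hat\nu<\infty.$$
\end{enumerate}
\end{thm}

As a consequence, we obtain for each pair $(d,p)$ the best rate that is valid for all initial distributions.

\begin{cor}\label{C}
Let $p\in[1,\infty)$. Exactly one of the following cases occurs.
\begin{enumerate}
\item[$(1)$] $p(d-3)<d$ and $p(d-2)\le d+2$. Then $I_p(\nu)<\infty$ for all $\nu\in\mathscr P_0$. This fails in the other two cases.
\item[$(2)$] $d\ge6$ and $\frac d{d-3}\le p\le d-4$. Then for all $\nu\in\mathscr P_0$, with $\alpha=\frac{d+p}{d-2}$,
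$$\lim_{t\to\infty}\frac{\W_p(\mu_t^\nu,\mu_0)^p}{\xi_{d,p}(t)}=\kappa_{d,p}\sum_{x\in M^\circ}\hat\nu(\{x\})^\alpha\theta(x)^{1-\alpha}<\infty.$$
\item[$(3)$] $p(d-2)>d+2$ and $p>d-4$. Then, with $\beta:=\frac{d+p+2}{d-1}<p$, we have $t^\beta\W_p(\mu_t^\nu,\mu_0)^p\to0$ for all $\nu\in\mathscr P_0$. For any positive function $\eps(t)\to0$, some $\nu\in\mathscr P_0$ satisfies $\limsup_{t\to\infty}t^\beta\W_p(\mu_t^\nu,\mu_0)^p/\eps(t)=\infty$.
\end{enumerate}
\end{cor}

\paragraph{Remark 1.1.}
(1) For $p=2$, Theorem \ref{T2}(1) is another form of the order estimate in \cite{WW}, and Theorem \ref{T2}(2) is \eqref{wang}. For $p=2$ and $n\ge6$, Theorem \ref{T2}(3) applies to every $\nu$ with a bounded density on a compact $k$-dimensional $C^1$ submanifold, and identifies the constant in front of the rate found in \cite{WW}. Case (3) of Corollary \ref{C} is caused by mass near $\partial M$ and does not occur for $p=2$.

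(2) Letting $t\to\infty$ in Theorem \ref{T2}(1) gives, by monotone convergence, the finiteness criterion
\begin{equation}\label{crit}
C^{-1}I_p(\nu)\le\Big\|\sup_{0<r\le D}r\,a_{\hat\nu}(\cdot,r)\Big\|_p\le CI_p(\nu),\qquad p\in[1,\infty].
\end{equation}

(3) For $d\le6$, \eqref{wang} and \eqref{six} give an asymptotic equivalent of $\W_2(\mu_t^\nu,\mu_0)$ for every $\nu$. For $d\ge7$ and $I=\infty$, we obtain an equivalent only when Theorem \ref{T2}(3) applies with a positive limit. For the remaining $\nu$, such as regular measures of non-integer dimension, we determine the order but no constant.

\medskip
The main tool is a coupling whose displacement is bounded pointwise by a maximal function (Lemma \ref{Lcoup}). Combining a marriage theorem with isoperimetry is a known way to bound $\W_\infty$, see \cite{Lac,ST,COPW}, and the covering argument we use comes from the boxing inequality \cite{Gus,MZ}. Here the displacement is allowed to depend on the point. This gives all $p$ at once, as well as the stability estimate behind the precise limits.

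Section 2 collects the preliminaries. Sections 3 and 4 contain the upper and lower bounds in Theorem \ref{T2}(1)--(2). Theorem \ref{T2}(3) is proved in Section 5, and \eqref{six} in Section 6.

\section{Some preparations}

We write $a\preceq b$ if $a\le cb$ with $c$ depending only on $M,V,D$, unless stated otherwise, and $a\asymp b$ if $a\preceq b\preceq a$. We also use $\W_p$ for finite measures of equal mass. Adding the same measure to both arguments does not increase $\W_p$.

Let $\rho_\partial$ be the distance to $\partial M$ and $v(x,r):=\mu_0(B(x,r))$. By elliptic regularity and Hopf's lemma, $\phi_0\in C^2(M)$ and $\phi_0\asymp\rho_\partial$. Hence
\begin{equation}\label{vol}
v(x,r)\asymp r^d(\rho_\partial(x)+r)^2,\qquad x\in M,\ 0<r\le4D.
\end{equation}
In particular $\mu_0$ is doubling: $v(x,2r)\preceq v(x,r)$. Spheres are $\mu_0$-null, because $|\nabla\rho(x,\cdot)|=1$ a.e. For $B=B(x,r)$ we write $\Lambda B:=B(x,\Lambda r)$.

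\begin{lem}\label{LP}
There is $\Lambda\ge1$ such that, for $q=1,2$, all balls $B=B(x,r)$ and all Lipschitz $f$,
$$\int_{B\times B}|f(y)-f(z)|^q\mu_0(\dd y)\mu_0(\dd z)\preceq r^q\mu_0(B)\int_{\Lambda B}|\nabla f|^q\dd\mu_0.$$
\end{lem}

\begin{proof}
Let $\sigma=w(s)\dd s$ on an interval $J$ of length $l$, with $w\ge0$ non-decreasing. Since $\sigma(J\cap(-\infty,s])\le lw(s)$, H\"older's inequality and Fubini's theorem give
$$\int_{J\times J}|f(y)-f(z)|^q\sigma(\dd y)\sigma(\dd z)\le2l^q\sigma(J)\sigma(|f'|^q).$$
Changing one coordinate at a time, we get the corresponding inequality on cubes of $\R^d$ with Lebesgue measure, and on cubes of $\R^{d-1}\times[0,\infty)$ with the weight $y_d^2$. Now $M$ is covered by finitely many bi-Lipschitz charts in which $\mu_0$ is comparable to one of these measures. This proves the lemma for $r$ up to some $r_0>0$. Chaining finitely many balls of radius $r_0$ gives the inequality for $B=M$, which settles $r>r_0$ once $\Lambda r_0\ge D$.
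\end{proof}

The function $p_s^0$ is the kernel, with respect to $\mu_0$, of the symmetric Markov semigroup $P_s^0$ generated by $L_0:=L+2\nabla\log\phi_0$. If $p_s^D$ denotes the Dirichlet heat kernel of $L$ with respect to $\mu$, then $p_s^0(x,y)=\e^{\lambda_0s}p_s^D(x,y)/\{\phi_0(x)\phi_0(y)\}$. There is $c>0$ such that for $x,y\in M^\circ$,
\begin{gather}
\frac{\e^{-c\rho(x,y)^2/s}}{v(x,\sqrt s)}\preceq p_s^0(x,y)\preceq\frac{\e^{-\rho(x,y)^2/(cs)}}{v(x,\sqrt s)},\qquad s>0,\label{HK}\\
|p_s^0(x,y)-1|\preceq\e^{-\gamma_1s},\qquad s\ge1.\label{erg}
\end{gather}
See \cite{Zh} and \cite[Lemma 2.1]{WW}; by \cite{Stu}, \eqref{HK} also follows from \eqref{vol} and Lemma \ref{LP}.

For a finite measure $\zeta$ on $M^\circ$, let
$$P_s^0\zeta:=\int p_s^0(x,\cdot)\zeta(\dd x),\qquad U(x,y):=\int_0^{D^2}p_s^0(x,y)\dd s,\qquad U\zeta:=\int U(x,\cdot)\zeta(\dd x).$$
The classical short time asymptotics of $p_s^D$ in the interior, together with \eqref{HK}, give for $d\ge3$
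\begin{equation}\label{green}
U(x,y)=\frac{1+o(1)}{(d-2)\omega_d\theta(x)\rho(x,y)^{d-2}}\quad\text{as }\rho(x,y)\to0,
\end{equation}
locally uniformly in $x\in M^\circ$.

For $f\in L^1(\mu_0)$, define
$$A_rf(x):=\frac1{v(x,r)}\int_{B(x,r)}|f|\dd\mu_0,\qquad\cR f(x):=\sup_{0<r\le D}r\{1\wedge A_rf(x)\}.$$
Then $\cR$ is subadditive and monotone in $|f|$, $\cR(cf)\le(1\vee c)\cR f$ for $c>0$, and $\cR f\le D\|f\|_\infty$. By \eqref{HK} and \eqref{vol},
\begin{equation}\label{basic}
A_rf\preceq P_{r^2}^0|f|,\qquad\cR f\preceq\|f\|_1^{1/(d+2)}.
\end{equation}
Since $A_rf\preceq A_sf$ for $s\in[r,2r]$, we also have
\begin{equation}\label{int}
\cR f\preceq\Big(\int_0^{2D}r^{p-1}(1\wedge A_rf)^p\dd r\Big)^{1/p},\qquad p\in[1,\infty).
\end{equation}
The same bound holds for $R_t^\zeta$, with $a_\zeta(\cdot,r)/t$ in place of $A_rf$.

\begin{lem}\label{LU}
For any finite measure $\zeta$ on $M^\circ$ and $t>0$, we have $\zeta(M)\preceq U\zeta$ and $\cR(t^{-1}U\zeta)\asymp R_t^\zeta$ on $M^\circ$.
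\end{lem}

\begin{proof}
Let $r\le D$. Integrating the lower bound in \eqref{HK} over $s\in[r^2/2,r^2]$ gives $a_\zeta(x,r)\preceq U\zeta$ on $B(x,r)$. This proves $R_t^\zeta\preceq\cR(t^{-1}U\zeta)$ and, for $r=D$, the first claim.

Conversely, let $R:=R_t^\zeta(x)$. It suffices to prove $rA_r(U\zeta)(x)\preceq tR$ for $r\in(R,D]$. By the definition of $R$,
$$b(u):=\frac{\zeta(B(x,u))}{v(x,u)}\le\frac{tR}{(u\wedge D)^3},\qquad u\ge r.$$
By \eqref{HK} and doubling, $P_s^0\zeta(x)\preceq\sum_{j\ge0}2^{-j}b(2^j\sqrt s)\preceq tRs^{-3/2}$ for $s\in[r^2,2D^2]$. So \eqref{basic} gives $A_r(U\zeta)(x)\preceq\int_{r^2}^{2D^2}P_s^0\zeta(x)\dd s\preceq tR/r$.
\end{proof}

\begin{lem}\label{LD}
For all $\nu\in\mathscr P_0$ we have $\mu_0(g)=0$ and $\|g-U\hat\nu\|_\infty\preceq1$. There is $t_0$, independent of $\nu$, such that for $t\ge t_0$ both $h_t:=\dd\mu_t^\nu/\dd\mu_0$ and $1+g/t$ are at least $\frac12$, and $\|h_t-1-g/t\|_1\preceq\e^{-\gamma_1t/2}$.
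\end{lem}

\begin{proof}
By \eqref{vol} and \eqref{HK}, $\phi_0(x)p_s^0(x,y)\preceq s^{-(d+1)/2}\e^{-\rho(x,y)^2/(cs)}$ for $s\le D^2$. Hence $P_s^0\hat\mu\preceq s^{-1/2}$, and $U\hat\mu$ is bounded. Together with \eqref{erg}, this proves the claims on $g$. In particular $g$ is bounded below, uniformly in $\nu$.

Let $u_s:=P_s^0\hat\nu$ and $w_s:=P_s^0\hat\mu$. By the Markov property, $h_t$ is a constant multiple of $\int_0^tu_sw_{t-s}\dd s$, see \cite[Section 3]{W21}. For large $t$ we apply \eqref{erg} to $w_{t-s}$ when $s\le t/2$, and to $u_s$ when $s\ge t/2$. This gives, uniformly on $M^\circ$ and in $\nu$,
$$\int_0^tu_sw_{t-s}\dd s=\{1+O(\e^{-\gamma_1t/2})\}\int_0^{t/2}(u_s+w_s)\dd s=\{1+O(\e^{-\gamma_1t/2})\}(t+g).$$
After normalization, $h_t=\{1+O(\e^{-\gamma_1t/2})\}(1+g/t)$.
\end{proof}

\section{Upper bound estimate}

We use Strassen's theorem \cite{Str} in the following form. Two measures $\sigma_1,\sigma_2$ on $M$ of equal mass have a coupling carried by a closed set $G\subset M\times M$, provided that $\sigma_1(F)\le\sigma_2(\{y:(z,y)\in G\text{ for some }z\in F\})$ for all compact $F$.

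\begin{lem}\label{Lcoup}
There is a constant $K\ge1$ with the following property. If $f\ge0$ and $m:=\mu_0(f)\in(0,1]$, then $(1+f)\mu_0$ and $(1+m)\mu_0$ have a coupling carried by $\{(z,y):\rho(z,y)\le K\cR f(y)\}$.
\end{lem}

\begin{proof}
We have $\cR f\ge Dm>0$, so the supremum defining $\cR f$ may be restricted to $r\in[Dm,D]$. As spheres are null, $\cR f$ is continuous. Let $\sigma:=f\mu_0$, let $F\ne\emptyset$ be compact, and put
$$N:=\{y:\rho(y,F)\le K\cR f(y)\},\qquad E:=N\setminus F.$$
By Strassen's theorem it suffices to prove
\begin{equation}\label{hall}
\sigma(F)\le\mu_0(E)+m\mu_0(N).
\end{equation}

(a) We first find a constant $c_2$, independent of $K\ge1$, such that for any $B=B(x,r)\not\subset N$ with $x\in F$ and $r\le D$,
\begin{equation}\label{box}
K\sigma(5\Lambda B)\,\frac{\mu_0(B\cap N)\mu_0(B\setminus N)}{\mu_0(B)^2}\le c_2\mu_0(E\cap\Lambda B).
\end{equation}
Let $a:=\sigma(5\Lambda B)/\mu_0(B)$. For $y\in\Lambda B$, the ball $B(y,6\Lambda r\wedge D)$ contains $5\Lambda B$ and has $\mu_0$-measure at most $c_1\mu_0(B)$. Thus $K\cR f\ge\delta:=Kr(1\wedge\frac a{c_1})$ on $\Lambda B$, and
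$$\{y\in\Lambda B:\rho(y,F)\le\delta\}\subset N.$$
Since $x\in F$ and $B\not\subset N$, we must have $\delta<r$, and therefore $\delta=Kra/c_1$. Lemma \ref{LP} with $q=1$, applied to $\delta\wedge\rho(\cdot,F)$, gives
$$\delta\mu_0(B\cap F)\mu_0(B\setminus N)\preceq r\mu_0(B)\mu_0(E\cap\Lambda B).$$
As $\delta<r$, the same bound holds trivially with $B\cap E$ in place of $B\cap F$. Adding the two bounds proves \eqref{box}. We now fix $K:=1\vee4c_2$.

(b) Suppose $\mu_0(N)\ge\frac12$. If $N\ne M$, then \eqref{box} with $B=M$ gives $m\mu_0(M\setminus N)\le\mu_0(E)$. This is also true if $N=M$. Since $\sigma(F)\le m$, \eqref{hall} follows.

(c) Suppose $\mu_0(N)<\frac12$. The set $N$ contains a neighborhood of each $x\in F$. By continuity in the radius, there is a ball $B_x$ centered at $x$, of radius at most $D$, with $\mu_0(B_x\cap N)=\frac12\mu_0(B_x)$. Then \eqref{box} gives $\sigma(5\Lambda B_x)\le\mu_0(E\cap\Lambda B_x)$. By the $5r$-covering lemma there are disjoint balls $\Lambda B_{x_i}$ such that the $5\Lambda B_{x_i}$ cover $F$. Summing over $i$ gives $\sigma(F)\le\mu_0(E)$.
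\end{proof}

\begin{lem}\label{Lstab}
If $h_1,h_2\ge\frac12$ are probability densities with respect to $\mu_0$, then
$$\W_p(h_1\mu_0,h_2\mu_0)\preceq\|\cR(h_1-h_2)\|_p,\qquad p\in[1,\infty].$$
\end{lem}

\begin{proof}
Let $h:=h_1\wedge h_2$ and $f_i:=2(h_i-h)$. Then $m:=\mu_0(f_1)=\mu_0(f_2)\le1$, and we may assume $m>0$. Since $h_i=(h-\frac12)+\frac12(1+f_i)$, Lemma \ref{Lcoup} shows that $h_i\mu_0$ is at distance at most $K\|\cR f_i\|_p\le2K\|\cR(h_1-h_2)\|_p$ from $(h+\frac m2)\mu_0$.
\end{proof}

Put $\bar\mu_t:=(1+g/t)\mu_0$. By Lemmas \ref{LD} and \ref{Lstab} and by \eqref{basic},
\begin{equation}\label{red}
\W_\infty(\mu_t^\nu,\bar\mu_t)\preceq\e^{-\gamma_1t/(2d+4)},\qquad t\ge t_0,\ \nu\in\mathscr P_0.
\end{equation}

The next bound is of the type of Wolff's inequality \cite{HW}.

\begin{lem}\label{LW}
For $p\in[1,\infty)$ there is $c_p>0$ such that, for any finite measure $\zeta$ on $M^\circ$ and $t>0$,
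$$\|R_t^\zeta\|_p^p\le\frac{c_p}t\int_M\zeta(\dd z)\int_0^{4D}r^{p+1}\Big(1\wedge\frac{a_\zeta(z,r)}t\Big)^{p-1}\dd r.$$
\end{lem}

\begin{proof}
If $\rho(x,z)<r$, then $v(x,r)\asymp v(z,r)$ and $a_\zeta(x,r)\preceq a_\zeta(z,2r)$. So, with a constant depending on $p$,
$$\Big(1\wedge\frac{a_\zeta(x,r)}t\Big)^p\preceq\frac{r^2}t\int_{B(x,r)}\Big(1\wedge\frac{a_\zeta(z,2r)}t\Big)^{p-1}\frac{\zeta(\dd z)}{v(z,r)}.$$
Integrate with respect to $\mu_0(\dd x)$ and use \eqref{int}.
\end{proof}

The following linear bound is well known in other settings \cite{DNS,Led,Pey}. We include the argument of \cite{Led}, which needs no convexity of $M$.

\begin{lem}\label{Llin}
If $\mu_0(f)=0$ and $f\ge-\eps$ for some $\eps\in(0,1)$, then
$$\W_p((1+f)\mu_0,\mu_0)\le(1-\eps)^{-1}\|f\|_{-1,p},\qquad p\in[1,\infty].$$
\end{lem}

\begin{proof}
Let $1<p<\infty$. For Lipschitz $\varphi$, the function $\varphi_s:=\inf_y\{\varphi(y)+\rho(\cdot,y)^p/(ps^{p-1})\}$ is Lipschitz in space and time, and $\partial_s\varphi_s+\frac1{p'}|\nabla\varphi_s|^{p'}\le0$ a.e., see \cite[Section 3]{AGS}. Differentiating $s\mapsto\mu_0((1+sf)\varphi_s)$ and using Young's inequality, we get
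\begin{align*}
\mu_0((1+f)\varphi_1)-\mu_0(\varphi)&\le\int_0^1\Big\{\|f\|_{-1,p}\|\nabla\varphi_s\|_{p'}-\frac{1-\eps}{p'}\|\nabla\varphi_s\|_{p'}^{p'}\Big\}\dd s\\
&\le\frac1p(1-\eps)^{1-p}\|f\|_{-1,p}^p.
\end{align*}
By Kantorovich duality, the supremum over $\varphi$ of the left side is $\frac1p\W_p((1+f)\mu_0,\mu_0)^p$. The case $p=1$ is Kantorovich--Rubinstein duality. The case $p=\infty$ follows by letting $p\to\infty$, since $\|f\|_{-1,p}\le\|f\|_{-1,\infty}$.
\end{proof}

We can now prove the upper bounds in Theorem \ref{T2}(1)--(2).

\begin{prp}\label{PU}
Let $p\in[1,\infty]$ and $\nu\in\mathscr P_0$. Then $\W_p(\mu_t^\nu,\mu_0)\preceq\|R_t^{\hat\nu}\|_p$ for $t\ge t_0\vee D^2$, and $\limsup_{t\to\infty}t\W_p(\mu_t^\nu,\mu_0)\le I_p(\nu)$.
\end{prp}

\begin{proof}
By Lemmas \ref{LU} and \ref{LD}, $|g|\preceq U\hat\nu$. Hence Lemmas \ref{Lstab} and \ref{LU} give $\W_p(\bar\mu_t,\mu_0)\preceq\|R_t^{\hat\nu}\|_p$. The error in \eqref{red} is absorbed because $R_t^{\hat\nu}\ge D^3/t$. The second claim follows from \eqref{red} and Lemma \ref{Llin} with $f=g/t$.
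\end{proof}

\section{Lower bound estimate and finiteness of the limit}

\begin{lem}\label{Llow}
Let $h\ge1-\eps$ be a probability density with respect to $\mu_0$, where $\eps>0$. Then
$$\|\cR(h-1)\|_p\preceq p'\{\W_p(h\mu_0,\mu_0)+\eps\},\qquad p\in(1,\infty].$$
\end{lem}

\begin{proof}
Let $f:=h-1+\eps\ge0$, so that $\cR(h-1)\le\cR f+D\eps$. Let $\pi(\dd z,\dd y)$ be an optimal coupling of $h\mu_0$ and $\mu_0$, and let $w:=\|\rho\|_{L^p(\pi)}$. Let $H(y)$ be the conditional mean of $\rho(z,y)$ given $y$. Then $\|H\|_p\le w$.

For $B=B(x,r)$, take $\varphi:=r\wedge(2r-\rho(x,\cdot))^+$. If $\varphi(z)>\varphi(y)$, then $z\in2B$, and either $y\in3B$ or $\rho(z,y)>r$. Therefore
\begin{align*}
r\mu_0(f1_B)&\le\int\{\varphi(z)-\varphi(y)\}\dd\pi+\eps\mu_0(\varphi)\\
&\le\mu_0(H1_{3B})+r\pi(z\in2B,\ \rho(z,y)>r)+\eps r\mu_0(2B).
\end{align*}
Put $r_j:=2^{-j}D$ and $b_j(x):=\pi(z\in B(x,2r_j),\ \rho(z,y)>r_j)/v(x,r_j)$. By doubling,
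$$\cR f\preceq\sup_{r>0}A_rH+\eps+\sup_{j\ge0}r_j(1\wedge b_j).$$
By the Hardy--Littlewood maximal theorem for doubling measures, the first term has $L^p$-norm $\preceq p'w$. If $p=\infty$, then $b_j=0$ unless $r_j<w$, so the last term is at most $w$. If $p<\infty$, then Fubini's theorem and doubling give $\mu_0(b_j)\preceq\pi(\rho>r_j)$, whence
$$\Big\|\sup_jr_j(1\wedge b_j)\Big\|_p^p\le\sum_jr_j^p\mu_0(b_j)\preceq\int\sum_jr_j^p1_{\{r_j<\rho\}}\dd\pi\le2w^p.\qedhere$$
\end{proof}

\begin{lem}\label{L1}
For $t\ge t_0$ and $\nu\in\mathscr P_0$ we have $t^{-1}\preceq\W_1(\bar\mu_t,\mu_0)$.
\end{lem}

\begin{proof}
The measure $\hat\mu-2\mu_0$ has a positive density on the non-empty open set $\{0<2\mu(\phi_0)\phi_0<1\}$. Fix a non-zero smooth $\chi\ge0$ with compact support in this set. Then $\varphi:=-L_0\chi$ is Lipschitz, and by the definition of $g$,
$$t(\bar\mu_t-\mu_0)(\varphi)=\mu_0(g\varphi)=(\hat\nu+\hat\mu-2\mu_0)(\chi)\ge(\hat\mu-2\mu_0)(\chi)>0.\qedhere$$
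\end{proof}

Together with Proposition \ref{PU}, the next result proves Theorem \ref{T2}(1)--(2).

\begin{prp}
After enlarging $t_0$, we have $\|R_t^{\hat\nu}\|_p\preceq\W_p(\mu_t^\nu,\mu_0)$ for all $t\ge t_0$, $p\in[1,\infty]$ and $\nu\in\mathscr P_0$. Moreover, $\liminf_{t\to\infty}t\W_p(\mu_t^\nu,\mu_0)\ge I_p(\nu)>0$.
\end{prp}

\begin{proof}
By \eqref{red} and Lemma \ref{L1}, we may replace $\mu_t^\nu$ by $\bar\mu_t$. Let $w_t:=\W_p(\bar\mu_t,\mu_0)$ and $p_0:=1+\frac1d$. For $p\ge p_0$, Lemmas \ref{LU}, \ref{LD}, \ref{Llow} and \ref{L1} give
$$\|R_t^{\hat\nu}\|_p\preceq\|\cR(g/t)\|_p+t^{-1}\preceq w_t+t^{-1}\preceq w_t.$$
For $p\le p_0$, Lemma \ref{LW} and the bound $a_{\hat\nu}(z,r)\preceq r^{-d}$ give $\|R_t^{\hat\nu}\|_p\le\|R_t^{\hat\nu}\|_{p_0}\preceq t^{-1}\preceq w_t$.

For $p=1$, duality gives $tw_t=I_1(\nu)$. Hence $I_p(\nu)\ge I_1(\nu)>0$ for all $p$. Now let $p>1$, let $\pi_t$ be an optimal coupling of $\bar\mu_t$ and $\mu_0$, and let $\varphi\in C^1(M)$. If $\varpi$ is the modulus of continuity of $|\nabla\varphi|$, then $|\varphi(z)-\varphi(y)|\le\rho(z,y)\{|\nabla\varphi|(y)+\varpi(\rho(z,y))\}$. So
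$$\mu_0(g\varphi)=t\int\{\varphi(z)-\varphi(y)\}\dd\pi_t\le tw_t\big\{\|\nabla\varphi\|_{p'}+\|\varpi(\rho)\|_{L^{p'}(\pi_t)}\big\}.$$
By Lemma \ref{Lstab} and \eqref{basic}, $w_t\to0$, so the last norm tends to $0$. Finally, Lipschitz functions can be approximated by $C^1$ functions uniformly and in $W^{1,p'}$. Hence $\liminf tw_t\ge I_p(\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}(1) and (3)]
If $d\le2$, we are in case (1). Let $d\ge3$ and $\alpha=\frac{d+p}{d-2}$. Then $(d-1)\beta=(d-2)\alpha+2$. So $\alpha\le\beta\le2$ if $p\le d-4$, and $2<\beta<\alpha$ if $p>d-4$. Since case (1) means $p<\alpha$ and $p\le\beta$, exactly one of the three cases occurs.

In this proof the constants may depend on $p$ and $\nu$. Write $\delta:=\rho_\partial(z)$. We have $\hat\nu(\dd z)\preceq\delta\,\nu(\dd z)$, and hence $a_{\hat\nu}(z,r)\preceq r^{2-d}(\delta+r)^{-1}$. By Lemma \ref{LW},
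\begin{equation}\label{univ}
\|R_t^{\hat\nu}\|_p^p\preceq\int_{M^\circ}\nu(\dd z)\int_0^{4D}\frac{\delta r^{p+1}}t\Big(1\wedge\frac{r^{2-d}}{t(\delta+r)}\Big)^{p-1}\dd r.
\end{equation}

In case (1), $q:=d-p(d-3)$ satisfies $q>0$ and $q+2-p\ge0$. The inner integral in \eqref{univ} is at most
$$t^{-p}\delta\int_0^{4D}r^{q-1}(\delta+r)^{1-p}\dd r\preceq t^{-p}\Big(\delta^{q+2-p}+\delta\int_\delta^{4D}r^{-2}\dd r\Big)\preceq t^{-p}.$$
Thus $I_p(\nu)<\infty$ by Theorem \ref{T2}(1)--(2).

In case (3), multiply \eqref{univ} by $t^\beta$. The integrand then tends to $0$, because $p>\beta$. Using $(1\wedge u)^{p-1}\le u^{\beta-1}$, we see that it is dominated by $\delta r^{\beta-3}(\delta+r)^{1-\beta}$. The integral of this function over $r\in(0,\infty)$ is finite and independent of $\delta$, because $\beta>2$. So $t^\beta\W_p(\mu_t^\nu,\mu_0)^p\to0$.

For the optimality, choose large $t_j\uparrow\infty$ with $\eps(t_j)\le2^{-j(\beta+1)}$, and points $z_j$ with $\rho_\partial(z_j)=r_j:=(2^jt_j)^{-1/(d-1)}$. Let $\nu$ put mass $2^{-j}$ at $z_j$ for $j\ge1$. By \eqref{vol}, $t_j\preceq a_{\hat\nu}(\cdot,r_j)$ on $B(z_j,r_j)$. Hence
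$$(2^jt_j)^{-\beta}=r_j^{p+d+2}\preceq\|R_{t_j}^{\hat\nu}\|_p^p\preceq\W_p(\mu_{t_j}^\nu,\mu_0)^p,$$
as required. The choice $\eps(t)=t^{\beta-p}$ gives a $\nu$ with $I_p(\nu)=\infty$. In case (2), a Dirac mass at $x\in M^\circ$ has $I_p=\infty$ by \eqref{crit}, since $\rho(x,\cdot)^{3-d}\notin L^p(\mu_0)$.
\end{proof}

\section{Precise limit for singular initial distributions}

In this section $k,n,p,\alpha$ are as in Theorem \ref{T2}(3), $\xi:=\xi_{n,p}$, and constants may depend on $p$. Note that $t^{-p}=o(\xi(t))$.

Call a finite measure $\zeta$ on $M^\circ$ \emph{admissible} if
$$\sup_{x,r}r^{-k}\int_{B(x,r)}\phi_0^{2/\alpha-2}\dd\zeta<\infty.$$
Thus \eqref{growth} says that $\hat\nu$ is admissible. For admissible $\zeta$, put
$$\Theta_\zeta^*(x):=\limsup_{r\to0}\frac{\zeta(B(x,r))}{|\mathbb B^k|r^k},\qquad\cN(\zeta):=\int\Big(\frac{\Theta^*_\zeta}\theta\Big)^{\alpha-1}\dd\zeta.$$
We first show that $\cN$ controls the effect of a perturbation.

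\begin{lem}\label{LN}
For admissible $\zeta$ we have $\cN(\zeta)<\infty$ and $\limsup_{t\to\infty}\|R_t^\zeta\|_p^p/\xi(t)\preceq\cN(\zeta)$, with a constant independent of $\zeta$.
\end{lem}

\begin{proof}
Let $b(z,r):=r^{n-2}a_\zeta(z,r)$. By admissibility, $\zeta(B(z,r))\le c_\zeta r^k(\rho_\partial(z)+r)^{2-2/\alpha}$. So \eqref{vol} gives, for $r\le4D$,
$$b(z,r)\le c_\zeta'\phi_0(z)^{-2/\alpha}=:\bar b(z),\qquad\limsup_{r\to0}b(z,r)\asymp\frac{\Theta_\zeta^*(z)}{\theta(z)}.$$
Moreover $\bar b^{\alpha-1}\in L^1(\zeta)$, again by admissibility. Hence $\cN(\zeta)<\infty$.

Suppose $p>\alpha$, that is, $(n-2)(p-1)>p+2$. The substitution $r=r_ts$ with $r_t:=t^{-1/(n-2)}$ in Lemma \ref{LW} gives
$$t^\alpha\|R_t^\zeta\|_p^p\preceq\int\zeta(\dd z)\int_0^{4D/r_t}s^{p+1}\{1\wedge b(z,r_ts)s^{2-n}\}^{p-1}\dd s.$$
For a constant $b$ we have $\int_0^\infty s^{p+1}(1\wedge bs^{2-n})^{p-1}\dd s=cb^{\alpha-1}$ with $c<\infty$. So the reverse Fatou lemma applies and proves the claim.

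Suppose $p=\alpha$, that is, $(n-2)(p-1)=p+2$. Splitting the integral in Lemma \ref{LW} at $r=1/t$ gives
$$\frac{t^p}{\log t}\|R_t^\zeta\|_p^p\preceq\frac{\zeta(M)}{t^3\log t}+\int\frac{\zeta(\dd z)}{\log t}\int_{1/t}^{4D}b(z,r)^{p-1}\frac{\dd r}r,$$
and we conclude in the same way.
\end{proof}

Next we solve a radial model problem. Let $G_n(y):=|y|^{2-n}/\{(n-2)\omega_n\}$ on $\R^n$. For $\delta>0$, let $f_\delta$ be $G_n$ minus its mean over $\{|y|<\delta\}$ on this ball, and $0$ outside it. For $b>0$ and large $t$, let $w_t(b)$ be the cost $\int|T(y)-y|^p(1+bf_\delta/t)\dd y$ of the monotone radial map $T$ which sends $(1+bf_\delta/t)\dd y$ to $\dd y$ on the ball. Since monotone couplings are optimal on the line, $w_t(b)$ also equals $\W_p^p$ between the images of these two measures under $y\mapsto|y|$.

\begin{lem}\label{LM}
For all $b,\delta>0$ we have $\lim_{t\to\infty}w_t(b)/\xi(t)=\kappa_{n,p}b^\alpha$.
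\end{lem}

\begin{proof}
Define $\ell$ by $\ell^{n-2}=nb/\{2(n-2)\omega_nt\}$. Comparing the masses of balls, we see that $T$ sends radius $r$ to the radius $s(r)\ge r$ given by
$$s(r)^n=r^n+\ell^{n-2}(r^2-r^n\delta^{2-n}).$$
With $r=\ell u$ and $S(u):=u^n+u^2-(\ell/\delta)^{n-2}u^n$, this gives
$$w_t(b)=\frac{\omega_n}n\ell^{n+p}\int_0^{\delta/\ell}\{S(u)^{1/n}-u\}^pS'(u)\dd u.$$
The integrand converges to, and is dominated by, the integrand of $J_{n,p}$. The latter is asymptotic to $n^{1-p}u^{n-1-p(n-3)}$ at infinity. For $p>\alpha$ the claim follows by dominated convergence.

Let $p=\alpha$ and fix a large $K$. The ranges $u<K$ and $u>\delta/(K\ell)$ contribute $O(1)$ to the integral. In between, the integrand is $\{1+O(K^{-1})\}n^{1-p}u^{-1}$. So the integral is asymptotic to $n^{1-p}\log(1/\ell)\sim n^{1-p}(n-2)^{-1}\log t$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(3)]
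Let $b:=\Theta/\theta$, and fix a small $\eta>0$. Below, the constants in $\preceq$ and $O(\eta)$ do not depend on $\eta$, while $O_\eta(1)$ denotes a bounded function whose bound may depend on all choices made. We write $y=(y',y'')\in\R^k\times\R^n$, and $\cH^k$ is the Hausdorff measure.

(a) \emph{Approximation by flat pieces.} Preiss's theorem \cite{Pre} states the following. If a Radon measure on a Euclidean space has a positive and finite $k$-density almost everywhere, then it equals this density times $\cH^k$ on a set covered by countably many $k$-dimensional $C^1$ submanifolds. After an isometric embedding of $M$, we apply it to the restriction of $\hat\nu$ to $\{\Theta>0\}$, which has density $\Theta$ a.e.\ by the differentiation theorem. For $k=0$ this restriction is simply the atomic part of $\hat\nu$.

By inner regularity, we find a compact set $S\subset\{\Theta>0\}$ with
\begin{equation}\label{a1}
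\hat\nu|_S=b\theta\cH^k|_S,\qquad\cN(\hat\nu|_{M\setminus S})\le\int_{M\setminus S}b^{\alpha-1}\dd\hat\nu\le\eta,
\end{equation}
which is a finite disjoint union of compact subsets of $C^1$ submanifolds of $M^\circ$. Let $\Gamma\supset S$ be the union of small disjoint relatively compact neighborhoods of these subsets in their submanifolds. For bounded $f\ge0$, the measure $f\theta\cH^k|_\Gamma$ is admissible, and by Lebesgue's theorem
\begin{equation}\label{a2}
\cN(f\theta\cH^k|_\Gamma)=\int_\Gamma f^\alpha\theta\,\dd\cH^k.
\end{equation}

Each $x\in\Gamma$ has a $C^1$ chart, centered at $x$ and with isometric differential at $x$, in which $\mu_0=\theta(x)\dd y$ and $\Gamma=\{y''=0\}$. To construct it, take normal coordinates with $T_x\Gamma=\{y''=0\}$, and write $\mu_0=\theta(x)w(y)\dd y$ with $w(0)=1$. Replace $y_d$ by $\int_0^{y_d}w(y_1,\dots,y_{d-1},s)\dd s$. Now $\Gamma$ is a graph $y''=\chi(y')$ with $\nabla\chi(0)=0$, and we replace $y''$ by $y''-\chi(y')$, which preserves Lebesgue measure.

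The function $b1_S$ is bounded. Apply Vitali's covering theorem on $\Gamma$ to small coordinate balls centered at its Lebesgue points. We obtain finitely many $x_i\in S$, with charts $\Psi_i$ as above on open sets $O_i$, and closed balls $Q_i\subset\R^k$, such that the sets $S_i:=\Psi_i^{-1}(Q_i\times\{0\})\subset O_i$ are disjoint and the following holds, where $\theta_i:=\theta(x_i)$ and $b_i:=b(x_i)$.
\begin{itemize}
\item On $O_i$, the chart $\Psi_i$ is $(1+\eta)$-bi-Lipschitz and $|\theta/\theta_i-1|\le\eta$.
\item Let $\zeta$ be the measure on $\bigcup_iS_i$ which equals $\theta_ib_i\dd y'$ on $Q_i$ in the chart $\Psi_i$. Its density with respect to $\theta\cH^k|_\Gamma$ is within $\eta^{1/\alpha}$ of $b1_S$ in $L^\alpha(\theta\cH^k|_\Gamma)$.
\end{itemize}
For $k=0$, $Q_i$ is a point with $|Q_i|=1$. By \eqref{a1} and \eqref{a2}, the measures $\zeta_1:=\hat\nu|_{M\setminus S}$ and $\zeta_2:=|\hat\nu|_S-\zeta|$ satisfy $\cN(\zeta_1),\cN(\zeta_2)\le\eta$. Moreover,
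\begin{equation}\label{a3}
\Sigma_\eta:=\sum_i\theta_ib_i^\alpha|Q_i|=\{1+O(\eta)\}\cN(\zeta)\longrightarrow\cN(\hat\nu)\quad\text{as }\eta\to0.
\end{equation}

(b) \emph{Reduction to the model.} Let $Q_i^\delta$ be the closed $\delta$-neighborhood of $Q_i$. Choose $\delta>0$ so small that $|Q_i^\delta|\le(1+\eta)|Q_i|$, and that the tubes $T_i:=\Psi_i^{-1}(Q_i^\delta\times\{|y''|\le\delta\})$ are disjoint compact subsets of the $O_i$. Define
$$F:=b_i1_{Q_i}(y')f_\delta(y'')\ \text{ on }T_i,\qquad F:=0\ \text{ elsewhere}.$$
Then $F$ is bounded below and $\mu_0(F)=0$.

Let $\zeta_3$ equal $\theta_ib_i\dd y'$ on $\{{\rm dist}(y',\partial Q_i)\le2\eps,\ y''=0\}$ in each chart, with $\eps\in(0,\delta/2)$ so small that $\cN(\zeta_3)\le\eta$. For $k=0$ take $\zeta_3=0$. We claim that
\begin{equation}\label{a4}
|U\zeta-F|\preceq\eta U\zeta+U\zeta_3+O_\eta(1).
\end{equation}
Both $U\zeta$ and $F$ are bounded outside any neighborhood of $\bigcup_iS_i$. Near $S_i$, \eqref{green} gives
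$$U\zeta(y)=\{1+O(\eta)\}b_i\int_{Q_i}G_d(y'-z',y'')\dd z'+O_\eta(1),$$
and likewise for $\zeta_3$. We have $\int_{\R^k}G_d(y'-z',y'')\dd z'=G_n(y'')$, and the part $|z'-y'|\ge\eps$ of this integral is bounded, because $d-2>k$. Hence $U\zeta=\{1+O(\eta)\}F+O_\eta(1)$ where ${\rm dist}(y',\partial Q_i)\ge\eps$. At the other points,
$$U\zeta+|F|\preceq b_iG_n(y'')+O_\eta(1)\preceq U\zeta_3+O_\eta(1).$$
This proves \eqref{a4}.

By Lemma \ref{LD} and \eqref{a4}, $|g-F|\preceq U\zeta_1+U\zeta_2+U\zeta_3+U(\eta\zeta)+O_\eta(1)$. Put $\sigma_t:=(1+F/t)\mu_0$. Lemmas \ref{Lstab}, \ref{LU} and \ref{LN}, together with \eqref{red}, yield
\begin{equation}\label{a5}
\limsup_{t\to\infty}\frac{\W_p(\mu_t^\nu,\sigma_t)^p}{\xi(t)}\preceq\eta+\eta^\alpha\cN(\zeta).
\end{equation}

(c) \emph{The distance in the model.} Transporting radially in each fiber $\{y'\}\times\R^n$ with $y'\in Q_i$, we get
\begin{equation}\label{a6}
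\W_p(\sigma_t,\mu_0)^p\le(1+\eta)^p\sum_i\theta_i|Q_i|w_t(b_i).
\end{equation}
For the converse, let $r_i:=\delta\wedge{\rm dist}(\Psi_i(\cdot),Q_i\times\{0\})$ on $T_i$, and $r_i:=\delta$ elsewhere. Since the tubes are disjoint and $\rho$ is a length metric, $\sum_i|r_i(z)-r_i(y)|\le(1+\eta)\rho(z,y)$. As $p\ge1$, it follows that
$$(1+\eta)^p\W_p(\sigma_t,\mu_0)^p\ge\sum_i\W_p(\sigma_t\circ r_i^{-1},\mu_0\circ r_i^{-1})^p.$$
The measure $\mu_0\circ r_i^{-1}$ has an atom at $\delta$, and on $[0,\delta)$ it has the density
$$\theta_i\omega_nr\int_{\R^k}\{r^2-{\rm dist}(y',Q_i)^2\}_+^{\frac n2-1}\dd y'\le(1+\eta)\theta_i|Q_i|\omega_nr^{n-1}.$$
The difference $\sigma_t\circ r_i^{-1}-\mu_0\circ r_i^{-1}$ is $t^{-1}\theta_i|Q_i|b_if_\delta(r)\omega_nr^{n-1}\dd r$. Add to both measures the common measure which turns the last inequality into an equality. This does not increase their distance. The common atom at the endpoint $\delta$ does not affect the monotone coupling. Hence
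\begin{equation}\label{a7}
(1+\eta)^p\W_p(\sigma_t,\mu_0)^p\ge(1+\eta)\sum_i\theta_i|Q_i|w_t\Big(\frac{b_i}{1+\eta}\Big).
\end{equation}
By Lemma \ref{LM}, \eqref{a6} and \eqref{a7}, the upper and lower limits of $\W_p(\sigma_t,\mu_0)^p/\xi(t)$ are both $\{1+O(\eta)\}\kappa_{n,p}\Sigma_\eta$. We finish by using \eqref{a5} and the triangle inequality, and letting $\eta\to0$ with \eqref{a3}.
\end{proof}

For $k=0$ the density $\Theta(x)=\hat\nu(\{x\})$ always exists, and \eqref{growth} is automatic when $\alpha\le2$, that is, when $p\le d-4$. This proves Corollary \ref{C}(2). Taking $p=2$, and noting that $\omega_6=\pi^3$ gives $\kappa_{6,2}=1/(256\pi^3)$, we obtain all assertions of Theorem \ref{T1} except \eqref{six}.

\section{The critical dimension}

It remains to prove \eqref{six}. We remove from $g$ the contribution of short times, up to a time which depends on the starting point; a cut-off of this kind is also used in \cite{WW}. What remains can be linearized, as in \cite{AST,W21}. We shall use the classical bounds
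\begin{equation}\label{der}
|\nabla^jp_s^D(x,\cdot)|\preceq s^{-(d+j)/2}\e^{-\rho(x,\cdot)^2/(cs)},\qquad j=0,1,2,\quad0<s\le\|\phi_0\|_\infty^2.
\end{equation}
The cases $j=1,2$ follow from the case $j=0$ by the parabolic Schauder estimates up to the boundary on cylinders of size $\sqrt s$, see \cite[Chapter IV]{LSU}.

\begin{proof}[Proof of \eqref{six}]
Let $d=6$ and $I=\infty$. Since $\sum_m\mu(\phi_m)^2\le1$, Fatou's lemma gives $I(t)\to\infty$. Fix $K\ge1$. Constants may depend on $\nu$, but they depend on $K$ only where this is indicated. For $x\in M^\circ$ put
$$\delta_x:=\phi_0(x),\qquad s_x:=K(t\delta_x)^{-1/2},\qquad g_t:=\int\hat\nu(\dd x)\int_{s_x}^\infty\{p_s^0(x,\cdot)-1\}\dd s.$$
(In this proof $\delta_x$ is a number.) By \eqref{vol}, \eqref{HK} and \eqref{erg},
\begin{equation}\label{diag}
0\le p_s^0(x,x)-1\preceq s^{-3}(\delta_x+\sqrt s)^{-2},\qquad s>0.
\end{equation}
The same estimates show that $g_t$ is bounded, has mean zero, and is bounded below uniformly in $t$ and $K$. Let $w_t:=\W_2((1+g_t/t)\mu_0,\mu_0)$.

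(a) We first show that
\begin{equation}\label{b1}
t\W_2(\mu_t^\nu,\mu_0)=tw_t+O_K(1).
\end{equation}
Let $F_x:=t^{-1}\delta_x\int_0^{s_x}p_s^0(x,\cdot)\dd s$ for $x\in M^\circ$, and $F_x:=0$ for $x\in\partial M$. Then $|g-g_t|/t\preceq\int F_x\,\nu(\dd x)+K/t$. The function $\Phi(u):=u^2/(1+u)$ is convex, and $(1\wedge u)^2\le2\Phi(u)$. By \eqref{red}, Lemma \ref{Lstab}, \eqref{int} and Jensen's inequality, it suffices to prove
$$\int_0^{2D}r\mu_0(\Phi(A_rF_x))\dd r\preceq K^2t^{-2},\qquad x\in M^\circ.$$
We have $\|F_x\|_1=\delta_xs_x/t$. For $r^2\le s_x$ we use $\Phi(u)\le u$ and \eqref{basic}. This range contributes $\preceq\delta_xs_x^2/t=K^2t^{-2}$. For $s_x<r^2\le4D^2$ we use $\Phi(u)\le u^2$ and
$$\|A_rF_x\|_2\preceq\|P_{r^2}^0F_x\|_2\le\frac{\delta_xs_x}t\,p_{2r^2}^0(x,x)^{1/2}\preceq\frac{s_x}{tr^3}.$$
This range contributes $\preceq t^{-2}$. So \eqref{b1} holds.

(b) Let $u:=(-L_0)^{-1}g_t$ and $N_t:=\|\nabla u\|_2$. The spectral expansion gives
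$$N_t^2=\frac1{\nu(\phi_0)^2}\sum_{m=1}^\infty\frac1{\gamma_m^3}\Big\{\int_{M^\circ}\phi_m(x)\e^{-\gamma_ms_x}\nu(\dd x)\Big\}^2.$$
The condition $t\phi_0(x)\ge\lambda_m^2$ means $\lambda_ms_x\le K$. Since $\lambda_m\asymp\gamma_m$ for $m\ge1$,
$$|\e^{-\gamma_ms}-1_{\{\lambda_ms\le K\}}|\le c_K\min\{\gamma_ms,(\gamma_ms)^{-1}\},\qquad s>0.$$
By \eqref{diag} with $s=1/\lambda$, we have $\sum_{0<\gamma_m\le\lambda}\phi_m(x)^2\preceq\lambda^3$ for all $\lambda>0$. Summing over dyadic ranges of $\gamma_m$ gives
$$\sum_{m=1}^\infty\frac{\phi_m(x)^2}{\gamma_m^3}\min\{\gamma_ms,(\gamma_ms)^{-1}\}^2\preceq1,\qquad x\in M,\ s>0.$$
So Minkowski's inequality yields the first relation in
\begin{equation}\label{b2}
N_t=\sqrt{I(t)}+O_K(1),\qquad tw_t\le\{1+O(t^{-1})\}N_t.
\end{equation}
The second one follows from Lemma \ref{Llin}, since $\|g_t\|_{-1,2}\le N_t$.

(c) For the lower bound we construct $\tilde u\in C^2(M)$ with
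\begin{equation}\label{b3}
\|\nabla(u-\tilde u)\|_2\preceq1,\qquad\|\Hess_{\tilde u}\|_\infty\preceq tK^{-2}.
\end{equation}
We have $u=\int u_x\hat\nu(\dd x)$, where $u_x:=\int_0^\infty(s-s_x)^+\{p_s^0(x,\cdot)-1\}\dd s$. Put
$$k_s:=\e^{\lambda_0s}p_s^D(x,\cdot)=\delta_x\phi_0p_s^0(x,\cdot),\qquad\tilde u_x:=\delta_x^{-2}\int_0^{\delta_x^2}(s-s_x)^+k_s\dd s,\qquad\tilde u:=\int\tilde u_x\hat\nu(\dd x).$$
By \eqref{der}, $\|\Hess_{\tilde u_x}\|_\infty\preceq\delta_x^{-2}s_x^{-2}=tK^{-2}\delta_x^{-1}$.

Next, by \eqref{diag}, $\|\nabla p_s^0(x,\cdot)\|_2^2\le s^{-1}\{p_s^0(x,x)-1\}\preceq s^{-5}$ for all $s>0$. For $s\le\delta_x^2$ we use the identity
$$\phi_0\nabla\{\delta_x^{-2}k_s-p_s^0(x,\cdot)\}=\delta_x^{-2}(\phi_0-\delta_x)\nabla k_s+p_s^0(x,\cdot)\nabla\phi_0.$$
By \eqref{der}, \eqref{HK} and $|\phi_0-\delta_x|\preceq\rho(x,\cdot)$, both terms on the right have modulus $\preceq\delta_x^{-2}s^{-3}\e^{-\rho(x,\cdot)^2/(c's)}$. So their $L^2(\mu)$-norms are $\preceq\delta_x^{-2}s^{-3/2}$. Therefore
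$$\|\nabla(u_x-\tilde u_x)\|_2\preceq\delta_x^{-2}\int_0^{\delta_x^2}s^{-1/2}\dd s+\int_{\delta_x^2}^\infty s^{-3/2}\dd s\preceq\delta_x^{-1}.$$
Since $\int\delta_x^{-1}\hat\nu(\dd x)\le1/\nu(\phi_0)$, this proves \eqref{b3}.

The function $|\nabla\tilde u|$ is Lipschitz with constant $\|\Hess_{\tilde u}\|_\infty$. Hence, for some constant $c$,
$$|\tilde u(z)-\tilde u(y)|\le|\nabla\tilde u|(y)\rho(z,y)+ctK^{-2}\rho(z,y)^2.$$
Integrate this against an optimal coupling of $(1+g_t/t)\mu_0$ and $\mu_0$. Using \eqref{b3}, we obtain
$$N_t^2-cN_t\le\mu_0(\langle\nabla u,\nabla\tilde u\rangle)=\mu_0(g_t\tilde u)\le(N_t+c)tw_t+cK^{-2}(tw_t)^2.$$
By \eqref{b2}, $N_t\to\infty$ and $\limsup tw_t/N_t\le1$. So the last display gives $\liminf tw_t/N_t\ge1-cK^{-2}$. By \eqref{b1} and \eqref{b2}, all limit points of $t\W_2(\mu_t^\nu,\mu_0)/\sqrt{I(t)}$ lie in $[1-cK^{-2},1]$. Letting $K\to\infty$ proves \eqref{six}.
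\end{proof}

\end{document}
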